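\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Ces}{\mathcal C_{\mu,\beta}}

\begin{document}

\title[Ces\`aro-type operators: a short proof]{A short proof of the Carleson criterion for Ces\`aro-type operators on mixed norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite positive Borel measure on $[0,1)$, let $\beta,\gamma_1,\gamma_2>0$, and suppose that $s=\beta+\gamma_1-\gamma_2>0$. Blasco and Mas proved that, for $p\ge1$, the operator
\[
\Ces f(z)=\int_{[0,1)}\frac{f(tz)}{(1-tz)^\beta}\,d\mu(t)
\]
is bounded from $H(p,q,\gamma_1)$ to $H(p,q,\gamma_2)$ exactly when $\mu$ is an $s$-Carleson measure. We give a short, self-contained proof. The weighted integral means of $\Ces f$ are dominated by a geometric series of dilates of those of $f$, and dilations preserve the $L^q(dx/x)$ norm. This treats all $1\le p\le\infty$ and $0<q\le\infty$ at once. Together with the Hardy--Littlewood maximal theorem, it also covers $0<p<1$.
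\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H(\D)$ be the space of analytic functions on the unit disc. A finite positive Borel measure $\mu$ on $[0,1)$ and a number $\beta>0$ determine the Ces\`aro-type operator
\begin{equation}\label{def}
\Ces f(z)=\int_{[0,1)}\frac{f(tz)}{(1-tz)^\beta}\,d\mu(t),\qquad f\in\mathcal H(\D).
\end{equation}
Finiteness of $\mu$ is no restriction, since it is needed to define $\Ces 1$ at the origin. Our subject is the action of $\Ces$ on the mixed norm spaces $H(p,q,\gamma)$, where $0<p,q\le\infty$ and $\gamma>0$. They are defined by the finiteness of
\[
\|f\|_{(p,q,\gamma)}=\Big(\int_0^1(1-r)^{\gamma q-1}M_p^q(f,r)\,dr\Big)^{1/q},
\]
or of $\sup_{0<r<1}(1-r)^\gamma M_p(f,r)$ when $q=\infty$. Here $M_p(f,r)$ is the $L^p(d\theta/2\pi)$ quasi-norm of $f(re^{i\theta})$. The scale contains the Korenblum spaces $A^\infty_\gamma=H(\infty,\infty,\gamma)$ and the Bergman spaces $A^p_\alpha=H(p,p,(\alpha+1)/p)$.

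Lebesgue measure and $\beta=1$ give the classical Ces\`aro operator. Andersen \cite{A} obtained boundedness on mixed norm spaces for $d\mu(t)=\beta(1-t)^{\beta-1}dt$. Galanopoulos, Girela and Merch\'an \cite{GGM} studied general measures with $\beta=1$, and Galanopoulos, Siskakis and Zhao \cite{GSZ} treated all $\beta>0$ on Bergman spaces by a Schur test. Their results are expressed through the $s$-Carleson condition $\mu([r,1))=O((1-r)^s)$.

The main theorem of Blasco and Mas \cite[Theorem 6.10]{BM} says that, for $p\ge1$ and $s=\beta+\gamma_1-\gamma_2>0$, this condition characterizes the boundedness of $\Ces:H(p,q,\gamma_1)\to H(p,q,\gamma_2)$. To prove sufficiency for $q<\infty$, they write $\Ces f$ as a Hadamard product and translate the Carleson condition into a growth condition on a fractional derivative of $\int(1-tz)^{-1}d\mu(t)$. They then combine product and convolution theorems with the description of $H(p,q,\gamma)$ by fractional derivatives. For necessity they use the Fej\'er--Riesz inequality.

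Three later papers overlap with this theorem. Pan, Tong and Yang \cite{PTYa} study Bergman spaces of the ball, with Schur tests and atomic decomposition among their tools. Blasco and Pennanen \cite{BP} replace $(1-tz)^{-\beta}$ by a weighted Bergman kernel, and work with decomposition norms and kernel estimates. The closest to the present paper is that of Pan, Tong and Yuan \cite{PTYu} on average radial integrability spaces with doubling weights. In those spaces the order of integration is reversed, so their result contains the case $p=q<\infty$ of the theorem. They place both $r$ and $t$ on a fixed geometric grid and dominate $\Ces f$ by a sequence operator acting on the radial maximal function of $f$. After discretizing the norms, they finish with a discrete convolution inequality and a maximal theorem.

We prove the whole theorem of Blasco and Mas (Theorem \ref{main} below) by a more direct route. We also use a geometric partition, but we let it move with $r$: the interval $[0,1)$ is cut according to the size of $(1-rt)/(1-r)$. If $F(x)=x^{\gamma_1}M_p(f,1-x)$ and $G(x)=x^{\gamma_2}M_p(\Ces f,1-x)$ are extended by zero to $x>1$, the Carleson condition then gives in one step
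\begin{equation}\label{idea}
G(x)\le C\sum_{k\ge0}2^{-k\gamma_2}F(2^kx).
\end{equation}
The mixed norms of $f$ and $\Ces f$ are exactly the $L^q(dx/x)$ norms of $F$ and $G$, and $dx/x$ is dilation invariant, so sufficiency follows. No fractional derivative, Hadamard product, maximal function or discretized norm is needed.

Several ingredients have earlier sources. The opening use of Minkowski's inequality appears, for $q=\infty$, in \cite[Proposition 6.7]{BM}. Fixed geometric partitions are used in \cite[Lemma 6.15]{BM} and in \cite{PTYa,PTYu}, and \eqref{idea} is a continuous counterpart of the convolution bound in \cite[Section 3]{PTYu}. Viewing an average as a superposition of dilations is a classical way to prove Hardy's inequality. For necessity we follow the standard method of testing on a kernel and evaluating at one point, as in \cite[Section 2]{BP} and \cite[Section 3]{PTYu}. We choose the kernel so that Parseval's identity suffices to estimate its norm.

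Section 2 contains two elementary lemmas. In Section 3 we prove the theorem and deduce the known criterion for Bergman spaces. Section 4, on which nothing earlier depends, extends the theorem to $0<p<1$.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the exponents involved, and $a\approx b$ if also $b\lesssim a$. As usual, $1/\infty=0$.

\section{Preliminaries on mixed norms and Carleson measures}

Let $\|\cdot\|_q$ denote the quasi-norm of $L^q((0,\infty),dx/x)$. For $f\in\mathcal H(\D)$ put
\[
\Phi_{p,\gamma}f(x)=x^\gamma M_p(f,1-x)\quad(0<x\le1),\qquad \Phi_{p,\gamma}f(x)=0\quad(x>1).
\]
Then $\|f\|_{(p,q,\gamma)}=\|\Phi_{p,\gamma}f\|_q$. We shall use freely that $M_p(f,r)$ is nondecreasing in $r$, and that $\|F(\lambda\,\cdot)\|_q=\|F\|_q$ for every $\lambda>0$.

\begin{lem}\label{dil}
Let $0<q\le\infty$, $\gamma>0$ and $m=\min\{1,q\}$. For measurable $F\ge0$,
\[
\Big\|\sum_{k\ge0}2^{-k\gamma}F(2^k\,\cdot)\Big\|_q\le(1-2^{-m\gamma})^{-1/m}\|F\|_q .
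\]
\end{lem}

\begin{proof}
Since $\|\cdot\|_q^m$ is subadditive and dilation invariant, the $m$-th power of the left side is at most $\sum_{k\ge0}2^{-km\gamma}\|F\|_q^m$.
\end{proof}

The second lemma is the familiar growth estimate.

\begin{lem}\label{growth}
Let $0<p,q\le\infty$ and $\gamma>0$. For $g\in H(p,q,\gamma)$ and $z\in\D$,
\[
|g(z)|\lesssim(1-|z|)^{-\gamma-1/p}\|g\|_{(p,q,\gamma)}.
\]
\end{lem}

\begin{proof}
Put $h=1-|z|$ and $\rho=1-h/2$. For $x\le h/2$ we have $\Phi_{p,\gamma}g(x)\ge x^\gamma M_p(g,\rho)$, so $h^\gamma M_p(g,\rho)\lesssim\|g\|_{(p,q,\gamma)}$. It remains to note that $|g(z)|\le(4/h)^{1/p}M_p(g,\rho)$. For $p=\infty$ this is the maximum principle. For $p<\infty$ it holds because $|g|^p$ is subharmonic and the Poisson kernel of the disc of radius $\rho$ at $z$ is at most $(\rho+|z|)/(\rho-|z|)\le4/h$.
\end{proof}

For $s>0$, the measure $\mu$ is called \emph{$s$-Carleson} if
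\[
[\mu]_s=\sup_{0<h\le1}h^{-s}\mu([1-h,1))<\infty .
\]
In that case
\begin{equation}\label{carl}
\mu(\{t\in[0,1):1-t\le h\})\le[\mu]_s\,h^s\qquad\text{for all }h>0,
\end{equation}
since the case $h>1$ follows from the case $h=1$.

\section{Boundedness of \texorpdfstring{$\Ces$}{the operator} and the Carleson condition}

We begin with necessity. Allowing different exponents in the two spaces takes no extra work.

\begin{lem}\label{nec}
Let $0<p_1,p_2,q_1,q_2\le\infty$ and $\beta,\gamma_1,\gamma_2>0$, and suppose that
\[
s=\beta+\gamma_1-\gamma_2+1/p_1-1/p_2>0.
\]
If $\Ces:H(p_1,q_1,\gamma_1)\to H(p_2,q_2,\gamma_2)$ is bounded, then $[\mu]_s\lesssim\|\Ces\|$.
\end{lem}

\begin{proof}
Fix $0<h\le1$ and let
\[
f(z)=(1+h-z)^{-b},\qquad b=\gamma_1+1+2/p_1 .
\]
On the circle $|z|=1-x$ we have $|1+h-z|\ge h+x$. By Parseval's identity, the mean of $|1+h-z|^{-2}$ over this circle is $((1+h)^2-(1-x)^2)^{-1}\le(h+x)^{-1}$. Hence
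\[
M_{p_1}(f,1-x)\le(h+x)^{-\gamma_1-1}(h+x)^{-1/p_1}=(h+x)^{1/p_1-b}.
\]
Replacing $x$ by $hx$ in the norm, we get
\[
\|f\|_{(p_1,q_1,\gamma_1)}\le h^{\gamma_1+1/p_1-b}\,\big\|x^{\gamma_1}(1+x)^{1/p_1-b}\big\|_{q_1}\lesssim h^{\gamma_1+1/p_1-b},
\]
because $x^{\gamma_1}(1+x)^{1/p_1-b}\le\min\{x^{\gamma_1},1/x\}$.

At $z=1-h$ the integrand in \eqref{def} is positive, and $1-tz\le2h$ for $t\ge1-h$. Together with Lemma \ref{growth}, this gives
\[
\frac{\mu([1-h,1))}{(3h)^{b+\beta}}\le\Ces f(1-h)\lesssim h^{-\gamma_2-1/p_2}\,\|\Ces\|\,h^{\gamma_1+1/p_1-b}.
\]
Thus $\mu([1-h,1))\lesssim\|\Ces\|\,h^s$.
\end{proof}

We turn to sufficiency.

\begin{lem}\label{suf}
Let $1\le p\le\infty$, $0<q\le\infty$ and $\beta,\gamma_1,\gamma_2>0$, with $s=\beta+\gamma_1-\gamma_2>0$. If $\mu$ is $s$-Carleson, then
\[
\|\Ces f\|_{(p,q,\gamma_2)}\lesssim[\mu]_s\,\|f\|_{(p,q,\gamma_1)},\qquad f\in\mathcal H(\D).
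\]
\end{lem}

\begin{proof}
Fix $0<x\le1$ and put $r=1-x$. As $x\le1-rt\le1$ for $t\in[0,1)$, the sets
\begin{equation}\label{sets}
E_k=\{t\in[0,1):2^kx\le1-rt<2^{k+1}x\},\qquad k\ge0,\quad 2^kx\le1,
\end{equation}
partition $[0,1)$. Since $1-t\le1-rt$, \eqref{carl} gives $\mu(E_k)\le2^s[\mu]_s(2^kx)^s$. By Minkowski's inequality, the bound $|1-tz|\ge1-t|z|$ and the monotonicity of $M_p$,
\[
M_p(\Ces f,r)\le\sum_k\int_{E_k}\frac{M_p(f,rt)}{(1-rt)^\beta}\,d\mu(t)
\le2^s[\mu]_s\sum_k(2^kx)^{s-\beta}M_p(f,1-2^kx).
\]
Multiply by $x^{\gamma_2}$ and use $s-\beta=\gamma_1-\gamma_2$ to obtain
\[
\Phi_{p,\gamma_2}(\Ces f)(x)\le2^s[\mu]_s\sum_{k\ge0}2^{-k\gamma_2}\,\Phi_{p,\gamma_1}f(2^kx).
\]
For $x>1$ both sides vanish. Lemma \ref{dil} completes the proof.
\end{proof}

The two lemmas give the main result. The equivalence of (i)--(vi) is \cite[Theorem 6.10]{BM}.

\begin{thm}\label{main}
Suppose that $\beta,\gamma_1,\gamma_2>0$ and $s=\beta+\gamma_1-\gamma_2>0$. For all $1\le p\le\infty$ and $0<q\le\infty$,
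\begin{equation}\label{norm}
\|\Ces\|_{H(p,q,\gamma_1)\to H(p,q,\gamma_2)}\approx[\mu]_s ,
\end{equation}
where either side is finite if and only if the other is. In particular, each of the following conditions implies the others.
\begin{enumerate}[(i)]
\item $\Ces$ is bounded from $A^\infty_{\gamma_1}$ to $A^\infty_{\gamma_2}$.
\item $\mu$ is $s$-Carleson.
\item For every $1\le p\le\infty$, $\Ces$ is bounded from $H(p,\infty,\gamma_1)$ to $H(p,\infty,\gamma_2)$.
\item For every $1\le p<\infty$ and $0<q<\infty$, $\Ces$ is bounded from $H(p,q,\gamma_1)$ to $H(p,q,\gamma_2)$.
\item For some $1\le p<\infty$ and $0<q<\infty$, $\Ces$ is bounded from $H(p,q,\gamma_1)$ to $H(p,q,\gamma_2)$.
\item For some $1\le p<\infty$, $0<q<\infty$ and $0<\delta<\gamma_1$, $\mathcal C_{\mu,\beta+\delta}$ is bounded from $H(p,q,\gamma_1-\delta)$ to $H(p,q,\gamma_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{nec}, with $p_1=p_2=p$ and $q_1=q_2=q$, and Lemma \ref{suf} give \eqref{norm}. Its right side does not involve $p$ or $q$, so each of (i), (iii), (iv) and (v) is equivalent to (ii). The same holds for (vi), because replacing $(\beta,\gamma_1)$ by $(\beta+\delta,\gamma_1-\delta)$ leaves $s$ unchanged.
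\end{proof}

The criterion for Bergman spaces follows by an embedding, as in \cite[Corollary 6.13]{BM}. For $\alpha_1=\alpha_2$ it is \cite[Theorem 2]{GSZ}.

\begin{cor}
Let $1\le p\le q<\infty$, $\alpha_1,\alpha_2>-1$ and $\beta>0$, and suppose that $s=\beta+(\alpha_1+2)/p-(\alpha_2+2)/q>0$. Then $\Ces:A^p_{\alpha_1}\to A^q_{\alpha_2}$ is bounded exactly when $\mu$ is $s$-Carleson.
\end{cor}

\begin{proof}
Necessity is a case of Lemma \ref{nec}. For sufficiency, define $\alpha\ge\alpha_1$ by $(\alpha+2)/q=(\alpha_1+2)/p$. Lemma \ref{growth} gives
\[
|f(z)|^q(1-|z|)^{\alpha}\lesssim\|f\|_{A^p_{\alpha_1}}^{q-p}\,|f(z)|^p(1-|z|)^{\alpha_1},
\]
so $A^p_{\alpha_1}$ embeds continuously in $A^q_\alpha$. Since $s=\beta+(\alpha-\alpha_2)/q$, Lemma \ref{suf} shows that $\Ces:A^q_\alpha\to A^q_{\alpha_2}$ is bounded.
\end{proof}

\section{When Minkowski's inequality is not available}

In the proof of Theorem \ref{main}, the hypothesis $p\ge1$ was used only for Minkowski's inequality. For $p<1$ we use instead the Hardy--Littlewood maximal theorem \cite[Theorem 1.9]{D}. Applied to $z\mapsto f(rz)$, it states that for $0<p<\infty$ and $f\in\mathcal H(\D)$ the function $Rf(z)=\sup_{0\le t\le1}|f(tz)|$ satisfies
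\begin{equation}\label{max}
M_p(Rf,r)\lesssim M_p(f,r),\qquad0\le r<1 .
\end{equation}
The case $p=q$ of the next result is contained in \cite{PTYu}. The case $\gamma_1<\gamma_2$, $q<\infty$ follows from \cite[Lemmas 6.8 and 6.9]{BM}.

\begin{thm}
Suppose that $\beta,\gamma_1,\gamma_2>0$ and $s=\beta+\gamma_1-\gamma_2>0$. Then \eqref{norm} also holds for $0<p<1$ and $0<q\le\infty$.
\end{thm}

\begin{proof}
Lemma \ref{nec} already covers these exponents, so only the upper bound is needed. Let $\mu$ be $s$-Carleson and $0<x\le1$. Splitting the integral \eqref{def} over the sets \eqref{sets} gives
\[
|\Ces f((1-x)e^{i\theta})|\le2^s[\mu]_s\sum_{k\ge0,\ 2^kx\le1}(2^kx)^{\gamma_1-\gamma_2}\,Rf((1-2^kx)e^{i\theta}).
\]
Raise this to the power $p$, use $(\sum a_k)^p\le\sum a_k^p$, integrate in $\theta$ and apply \eqref{max}. After multiplication by $x^{p\gamma_2}$ the result is
\[
\big(\Phi_{p,\gamma_2}(\Ces f)(x)\big)^p\lesssim[\mu]_s^p\sum_{k\ge0}2^{-kp\gamma_2}\big(\Phi_{p,\gamma_1}f(2^kx)\big)^p .
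\]
Lemma \ref{dil}, with $q/p$ and $p\gamma_2$ in place of $q$ and $\gamma$, now yields $\|\Ces f\|_{(p,q,\gamma_2)}^p\lesssim[\mu]_s^p\,\|f\|_{(p,q,\gamma_1)}^p$.
\end{proof}

\end{document}
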